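# Topographical mixture models with unspecified errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Starting from the two-component topographical mixture with symmetric errors of Butucea, Ngueyep Tzoumpe and Vandekerkhove, we study mixtures of any number of nonparametric regressions. The proportions, locations and scales depend on the design, and each component has its own unknown error law. We prove that neither symmetry nor a common shape is needed. If no two components share a quantile curve, then the model, its order included, is identifiable unless an error law is a generalized spline, and splines do give counterexamples. For light-tailed errors we estimate all the curves at the rate $n^{-\alpha/(2\alpha+d)}$. We also attain the asymptotic variance of a local likelihood estimator that knows the error laws.

## 1 Introduction

This paper deals with topographical mixtures, that is, finite mixtures whose parameters vary over a design space. We observe i.i.d. pairs $(X_i,Y_i)$, $i=1,\dots,n$, with
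$$Y_i=m_{W_i}(X_i)+\sigma_{W_i}(X_i)\,\varepsilon_{W_i,i}.\tag{1}$$
Given $X_i=x$, the hidden label $W_i$ equals $j\in\{1,\dots,J\}$ with probability $\pi_j(x)>0$. The error $\varepsilon_{j,i}$ has law $F_j$ and is independent of $(X_i,W_i)$. The order $J$, the functions $\pi_j,m_j,\sigma_j$ and the laws $F_j$ are all unknown. In ordinary regression a wrong error law costs some efficiency. In a mixture it generally destroys consistency, so it is important to know how much must be assumed about the $F_j$.

Parametric mixtures of regressions go back to the work of Quandt and Ramsey (1978), among others. Huang, Li and Wang (2013) studied (1) with Gaussian errors. Two main routes lead away from normality.

The first route is symmetry, introduced for location mixtures by Bordes et al. (2006) and Hunter et al. (2007). Butucea, Ngueyep Tzoumpe and Vandekerkhove (2014) obtained pointwise rates and asymptotic normality for two regression curves with a common symmetric noise. Their leading example is (1) with $J=2$, $\sigma_1=\sigma_2$ and $F_1=F_2$ symmetric. Werner et al. (2020) added adaptive rates in the supremum norm. Oh et al. (2026) treated linear components whose errors are Gaussian scale mixtures.

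The second route uses the fact that the components move differently when $x$ varies. Hunter and Young (2012) and Ma et al. (2018) followed it for linear regression functions. The closest work to ours is that of Kitamura and Laage (2018), who consider non-parallel nonparametric curves with errors that are only shifted. They give several identifiability results for two components, including one with varying proportions. They also treat any number of components under conditions on the moment generating functions, and they construct an estimator with a polynomial rate. The main result of Aragam and Yang (2023) is uniform consistency when the errors are Gaussian convolutions and the curves are well separated at some point. To our knowledge, neither the identifiability of (1) nor its optimal estimation has been established for unspecified errors.

We follow the second route and obtain the following results.

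1. *Identifiability.* Without scale functions, non-parallel curves are identifiable for every $J$ and all error laws. With scale functions, the only error laws that can obstruct identifiability are splines, in a slightly extended sense. No moment, tail, smoothness or separation condition is used (Theorem 1 and Proposition 1).
2. *Rates.* For $\alpha$-smooth curves on $[0,1]^d$ and light-tailed errors, we estimate $J$ consistently and the curves at the rate $n^{-\alpha/(2\alpha+d)}$. The error moments are estimated at a faster rate, which is $n^{-1/2}$ when $\alpha>d/2$ (Theorems 2 and 4).
3. *Adaptation.* Not knowing the error laws costs nothing in the asymptotic variance (Theorem 3).

The main new step is a classification of the linear relations between moving affine images of measures (Lemma 2). It starts from Abel's device of differentiating a functional equation, familiar in web geometry (Pereira and Pirio, 2015). The statistical part borrows the use of inverse inequalities from Chen (1995), and contrasts indexed by test functions from the conditional moment literature (Dikkala et al., 2020). Sample splitting and a growing number of moment equations are used as in Bickel (1982) and Newey (1988).

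Section 2 treats identifiability and defines the estimators. Section 3 states their asymptotic properties, Section 4 discusses their scope, and Section 5 contains the proofs.

## 2 Estimation method

### 2.1 The inverse problem and its identifiability

Let $\mathrm{Aff}$ be the group of maps $A=(m,\sigma):y\mapsto m+\sigma y$ with $\sigma>0$. For a finite signed measure $v$, let $Av$ be its image under $A$ and $v^*(u)=\int e^{iuy}dv(y)$. Then
$$(Av)^*(u)=e^{ium}v^*(\sigma u).\tag{2}$$
With $A_j(x)=(m_j(x),\sigma_j(x))$, the law of $Y$ given $X=x$ is
$$g_x=\sum_{j=1}^J\pi_j(x)\,A_j(x)F_j.\tag{3}$$
In this subsection the design space is arbitrary and the curves are only measurable. We call $x\mapsto m_j(x)+\sigma_j(x)z$, for any real $z$, a *quantile curve* of component $j$. We use two conditions.

**(P)** *No parallel components.* For $j\ne l$ and every $A\in\mathrm{Aff}$, $P\{A_l(X)=A_j(X)A\}=0$.

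**(Q)** *No common quantile curve.* For $j\neq l$ and all real $z,z'$, $P\{A_j(X)z=A_l(X)z'\}=0$.

Condition (Q) implies (P). When all scales equal 1, both say that $m_j(X)-m_l(X)$ has no atom. Both allow the curves to cross.

An *elementary sum* is a finite sum of the form
$$\sum c_{z,\kappa,k}\,e^{izu}\,u^{\kappa}(\log u)^k,\qquad z\in\mathbb R,\ \kappa\in\mathbb C,\ k\in\{0,1,\dots\},\tag{4}$$
with complex coefficients. We call $v$ a *generalized spline* if $v^*$ is an elementary sum on $(0,\infty)$.

*Examples.* The following facts are checked at the start of Section 5.1.

i) A law with an exponential moment is a generalized spline exactly when it consists of finitely many atoms and a piecewise polynomial density of bounded support, with finitely many pieces. So a light-tailed law of unbounded support, such as the Laplace or gamma law, is never one.

ii) A law whose characteristic function decreases faster than every power is never a generalized spline. This covers the Student laws, the nondegenerate stable laws and all Gaussian convolutions.

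**Theorem 1 (Identifiability).** *Suppose that, for almost every $x$, the law (3) also equals $\sum_{l=1}^{J'}\pi'_l(x)A'_l(x)F'_l$, where $J'\le J$, $\pi_l'\geq0$ and the $F'_l$ are probability laws. Assume one of the following.*

*i) (P) holds, and all scales in both representations equal 1.*

*ii) (Q) holds, and none of $F_1,\dots,F_J$ is a generalized spline.*

*iii) (P) holds, and all the $F_j^*$ and $F_l'^*$ decrease faster than every power.*

*Then $J'=J$, and for almost every $x$ there is a permutation $\tau$ such that*
$$\pi'_{\tau(j)}(x)=\pi_j(x),\qquad A'_{\tau(j)}(x)F'_{\tau(j)}=A_j(x)F_j,\qquad j=1,\dots,J.$$

*Remark.* In case ii) nothing further is required of the second representation. The order is identified as the smallest possible number of components. If all errors have mean 0 and variance 1, the conclusion gives $A'_{\tau(j)}(x)=A_j(x)$ and $F'_{\tau(j)}=F_j$. The permutation can then depend on $x$ only through exchanges of components that have the same error law.

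*Remark.* In case ii), (Q) cannot be replaced by (P). Take constant proportions, $m_1=m_2=0$, $\sigma_1=1$, $\sigma_2(x)=1+x$, and errors that are Gaussian apart from an atom at 0. Mass can be moved from one atom to the other without changing $g_x$.

The next result shows that generalized splines really are exceptional.

**Proposition 1.** *i) A law $F$ is a generalized spline if and only if there are two mixtures, with a uniform design on an interval and all errors of law $F$, which have the same conditional laws although their components, taken together, satisfy (P).*

*ii) Suppose $u^kF^*(u)=\sum_{\nu=1}^ra_\nu e^{iz_\nu u}$, with distinct $z_\nu$, $r\ge2$ and an integer $k\geq0$. Then the two mixtures can be chosen so that each has $2^{r-1}$ components and satisfies (Q).*

Part ii) includes the uniform and triangular laws and all B-spline densities. Hence no fixed finite order of smoothness of the errors can replace the hypothesis in Theorem 1 ii).

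### 2.2 Estimation procedure

From now on $X$ has a density $\ell$ on $[0,1]^d$. Let $\|\cdot\|_\alpha$ be the Hölder norm of order $\alpha>0$, and let $L(\alpha,M)$ be its closed ball of radius $M$. The constants $\alpha$ and $M$ are known. We use three parameter sets.

- $\Theta_J\subset\mathbb R^{3J-1}$ is the set of $t=(\pi_j,m_j,\sigma_j)_{j\le J}$ with $\sum\pi_j=1$, $\pi_j\ge1/M$, $|m_j|\le M$ and $1/M\le\sigma_j\le M$.
- $\mathcal F$ is the set of laws with mean 0, variance 1 and $\int e^{|y|/M}dF\le M$.
- $\mathcal P_J$ is the set of pairs $(\theta,F)$, where $\theta:[0,1]^d\to\Theta_J$ has all $\pi_j,m_j,\sigma_j$ in $L(\alpha,M)$, and $F=(F_1,\dots,F_J)\in\mathcal F^J$.

The set $\mathcal P_J$ is compact for uniform convergence of $\theta$ and weak convergence of $F$, and moments are continuous on $\mathcal F$. Put
$$\Psi_k(t,F)=\sum_j\pi_j\int(m_j+\sigma_jy)^kdF_j(y),\qquad \mu_k(x)=E[Y^k\mid X=x].$$
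Bold symbols $\boldsymbol\Psi_D$, $\boldsymbol\mu_D$ and $\mathbf y_D=(y,\dots,y^D)^\top$ collect the orders $1,\dots,D$. We compare error laws through
$$d_q(F',F)=\min_\tau\ \max_{j\le J,\ k\le q}\Big|\int y^k\,d(F'_{\tau(j)}-F_j)\Big|,$$
where $\tau$ ranges over permutations. Finally, let $r_n=n^{-\alpha/(2\alpha+d)}$ and
$$b_n=n^{-1/2}\ \ (\alpha>d/2),\qquad b_n=n^{-1/2}\log n\ \ (\alpha=d/2),\qquad b_n=n^{-\alpha/d}\ \ (\alpha<d/2).$$
In every case $b_n=o(r_n)$.

*Step 1: the order and the error laws.* Define the empirical contrast
$$S_n(\theta',F')=\sum_{k\ge1}\frac1{k!^2}\sup_{T\in L(\alpha,1)}\Big|\frac1n\sum_{i=1}^nT(X_i)\{Y_i^k-\Psi_k(\theta'(X_i),F')\}\Big|.$$
Let $S$ be the same expression with expectations in place of sample means. Let $\hat J$ be the smallest $J'\le M$ with $\min_{\mathcal P_{J'}}S_n\le b_n\log n$, or 1 if there is none. Let $\hat F$ be the second coordinate of a measurable minimizer of $S_n$ over $\mathcal P_{\hat J}$.

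*Step 2: the curves.* For a kernel $K$, put $K_h=h^{-d}K(\cdot/h)$. At a point $x_0\in(0,1)^d$, define
$$\hat\mu_k=\frac{\sum_iK_h(X_i-x_0)Y_i^k}{\sum_iK_h(X_i-x_0)},\qquad \tilde\theta_n\in\arg\min_{t\in\Theta_{\hat J}}\sum_{k\ge1}\frac{|\hat\mu_k-\Psi_k(t,\hat F)|}{k!^2}.\tag{5}$$

*Step 3: efficient correction.* Put
$$\rho_n=(nh^d)^{-1/2},\qquad \epsilon_n=\rho_n+h^{\alpha\wedge1}+\frac{h^\alpha+b_n}{\rho_n},\qquad\lambda_n=\log(1/\epsilon_n).$$
Run Steps 1 and 2 on the first $n_1=\lceil n/\lambda_n\rceil$ observations only. Let $\hat G_D$ be the Jacobian of $\boldsymbol\Psi_D(\cdot,\hat F)$ at $\tilde\theta_n$. Let $\hat V_D$ be the covariance matrix of $\mathbf y_D$ under the mixture $(\tilde\theta_n,\hat F)$. Choose $\hat D$ as the largest $D\le(\log\lambda_n)^{1/2}$ such that:

- the eigenvalues of $\hat V_D$ are at least $1/\lambda_n$;
- $d_{2D}(F',\hat F)\le\lambda_n^2b_{n_1}$ for every $(\theta',F')\in\mathcal P_{\hat J}$ with $S_{n_1}(\theta',F')\le\lambda_nb_{n_1}$.

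The second requirement keeps only those moments that the data determine accurately. With $D=\hat D$, and with $\hat{\boldsymbol\mu}_D$ now computed from the remaining observations, set
$$\hat\theta_n=\tilde\theta_n+\hat H\{\hat{\boldsymbol\mu}_D-\boldsymbol\Psi_D(\tilde\theta_n,\hat F)\},\qquad \hat H=(\hat G_D^\top\hat V_D^{-1}\hat G_D)^{-1}\hat G_D^\top\hat V_D^{-1}.\tag{6}$$
Whenever one of these quantities is undefined, the estimator is given an arbitrary value.

## 3 Performance of the method

**A1.** The true parameter $(\theta,F)$ belongs to $\mathcal P_J$. Moreover $\ell\in L(\alpha,M)$ and $\ell\ge1/M$.

**A2.** Condition (Q) holds and no $F_j$ is a generalized spline.

**A3.** The kernel $K$ is bounded and compactly supported, $\int K=1$, and $\int x^jK(x)dx=0$ for all multi-indices with $1\le|j|<\alpha$.

**A4.** Each $F_j$ has an absolutely continuous density $f_j$ with $\int(1+y^2)f_j'^2/f_j<\infty$.

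We call a point $x_0$ *regular* if it meets the two usual requirements for estimation with $F$ known.

**(R1)** If $t\in\Theta_J$ and $\Psi_k(t,F)=\mu_k(x_0)$ for all $k$, then $t=\theta(x_0)$ up to exchanges of components with the same error law.

**(R2)** The gradients of the $\Psi_k(\cdot,F)$ at $\theta(x_0)$, $k\geq1$, span $\mathbb R^{3J-1}$.

**Proposition 2.** *Assume A1 and A2.*

*i) The regular points contain an open set of full measure.*

*ii) For every $q$ there is a constant $C_q$ such that $d_q(F',F)\le C_q\,S(\theta',F')$ for all $(\theta',F')\in\mathcal P_J$.*

The statements below hold after a suitable random relabelling of the components of the estimators. We write $\theta_0=\theta(x_0)$, where $x_0\in(0,1)^d$.

**Theorem 2 (Consistency and rates).** *Assume A1–A3. Then $P(\hat J=J)\to1$, and $d_q(\hat F,F)=O_P(b_n)$ for every $q$. In particular $\hat F_j\to F_j$ weakly, in probability. If $x_0$ is regular, $h\to0$ and $nh^d\to\infty$, then*
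$$\tilde\theta_n-\theta_0=O_P\big(h^\alpha+(nh^d)^{-1/2}\big).$$
*For $h=n^{-1/(2\alpha+d)}$ this is $O_P(r_n)$.*

Under A4, let $\mathcal I$ be the Fisher information at $\theta_0$ of the parametric mixture $t\mapsto\sum_j\pi_jA_jF_j$ in which $F$ is known.

**Theorem 3 (Asymptotic normality and adaptation).** *Assume A1–A4 and let $x_0$ be regular. Then $\mathcal I$ is invertible. If $nh^d\to\infty$ and $nh^{2\alpha+d}\to0$, then*
$$\sqrt{nh^d}\,(\hat\theta_n-\theta_0)\to N\Big(0,\ \frac{\int K^2}{\ell(x_0)}\,\mathcal I^{-1}\Big)\quad\text{in distribution}.$$

This is the classical covariance of the local likelihood estimator with kernel $K$ when $J$ and $F_1,\dots,F_J$ are given. See Huang et al. (2013) for the Gaussian case.

Theorems 2 and 3 concern a fixed model. Under two further non-degeneracy conditions the rate is locally uniform.

**Theorem 4 (Minimax rates).** *Assume A1–A4, let $x_0$ be regular and let $\|m_1\|_\alpha<M$. Suppose that the $F_j$ are distinct and that $\sigma_j(X)/\sigma_l(X)$ has no atom for $j\ne l$. Take $h=n^{-1/(2\alpha+d)}$. There are a neighbourhood $\mathcal O$ of $(\theta,F)$ in $\mathcal P_J$ and a constant $c>0$ such that*
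$$\lim_{C\to\infty}\limsup_n\sup_{(\bar\theta,\bar F)\in\mathcal O}P_{\bar\theta,\bar F}\{|\tilde\theta_n-\bar\theta(x_0)|>Cr_n\}=0,$$
$$\liminf_n\ \inf_{T_n}\sup_{(\bar\theta,\bar F)\in\mathcal O}P_{\bar\theta,\bar F}\{|T_n-\bar\theta(x_0)|>cr_n\}>0,$$
*where the infimum is over all estimators.*

## 4 Practical considerations

Condition (Q) is easy to check. For real-analytic curves on $[0,1]^d$, it says that $m_j-m_l$ is not a linear combination of $\sigma_j$ and $\sigma_l$. The Gaussian and Laplace simulation designs of Butucea et al. (2014) therefore satisfy A1, A2 and A4, once the errors are standardized.

Our model does not contain all of theirs. Symmetry allows them to handle parallel curves and a noise whose shape changes with $x$, as in their Student design.

Heavy tails are covered by Theorem 1 but not by Theorems 2–4. We give rates for each moment of $F_j$, but no rate for $F_j$ in a global metric. Steps 1 and 3 involve non-convex optimization over infinite-dimensional sets. We make no claim about their computation and report no numerical experiments.

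## 5 Auxiliary results and main proofs

### 5.1 Linear relations between affine images

In this subsection $V$ is a finite-dimensional real vector space of one of two kinds.

- In the *measure case*, $V$ consists of finite signed measures.
- In the *formal case*, $V$ consists of real sequences $v=(v_k)_{k\ge0}$, thought of as moments, and $v^*$ is the formal series $\sum v_k(iu)^k/k!$. The group acts by (2). A sequence is a generalized spline if $v^*$ converges near 0 and is an elementary sum for small $u>0$.

For a law with an exponential moment the two notions of generalized spline agree, by analytic continuation.

A sum (4) with distinct terms and some nonzero coefficient cannot decrease faster than every power. Indeed, divide it by its dominant factor $u^{\Re\kappa}(\log u)^k$. The result is $\sum c\,e^{izu}u^{i\Im\kappa}+o(1)$, where the sum runs over the dominant terms. Its mean square over $[1,T]$ for the measure $du/u$ tends to $\sum|c|^2>0$. This proves Example ii) and shows that the coefficients in (4) are unique.

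We call the numbers $z$ occurring in (4) the *knots* of $v$. Generalized splines form a vector space stable under $\mathrm{Aff}$. The knots of $Av$ are the images under $A$ of the knots of $v$, and a generalized spline without knots is zero.

If $F$ has an exponential moment and $F^*$ has the form (4), then this sum is invariant under $\log u\mapsto\log u+2\pi i$. By uniqueness, only terms with $k=0$ and $\kappa\in\mathbb Z$ occur. The identity extends to $u<0$ by analyticity, so some distributional derivative of $F$ has finite support. This gives one direction of Example i), and the other follows by direct integration.

Let $\mathcal W=\mathbb C(u)[\partial]$ be the ring of differential operators with rational coefficients. For an integer $p\ge1$, let $\mathcal A$ be the ring of formal series $\sum_\kappa u^\kappa P_\kappa(\log u)$, where $\kappa\in p^{-1}\mathbb Z$ is bounded above and the $P_\kappa$ are polynomials. Let $\lambda\in\mathbb C$, and let $q$ be a polynomial in $u^{1/p}$ without constant term. Then $e^{q}u^\lambda\mathcal A$ is a $\mathcal W$-module, which we call a *formal module*. We use four classical facts.

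**(F1)** A finitely generated left $\mathcal W$-module is the direct sum of a free module and a module of finite dimension over $\mathbb C(u)$. This is the structure theorem over a noncommutative principal ideal domain (Jacobson, 1943, Chapter 3).

**(F2)** A system $y'=By$ with rational coefficients has a formal fundamental matrix at infinity, each column of which has all its entries in one formal module. This is the Hukuhara–Turrittin theorem (van der Put and Singer, 2003, Chapter 3).

**(F3)** If all solutions of such a system grow at most like a power of $1/|u|$ as $u\to0$ in sectors, then 0 is at worst a regular singular point, and every formal Laurent series solution at 0 converges (ibid., Chapters 3 and 5).

**(F4)** The zero set of a real-analytic function is a countable union of connected real-analytic submanifolds (Bierstone and Milman, 1988, Section 2). A semialgebraic set is a finite union of such submanifolds (Bochnak et al., 1998, Section 2.9).

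**Lemma 1.** *Let $\varphi_1,\dots,\varphi_N$ be real-valued analytic functions on an interval, with $\varphi_j-\varphi_l$ non-constant for $j\neq l$. For each $j$, let $(c_{jk})_k$ be finitely many linearly independent analytic functions. Then the functions $c_{jk}e^{\kappa\varphi_j}$ are linearly independent for all but finitely many $\kappa\in\mathbb C$.*

*Proof.* Take $\kappa=i\omega$ and consider the Gram matrix of these functions on a compact subinterval. A non-constant analytic function maps Lebesgue measure to an absolutely continuous measure. By the Riemann–Lebesgue lemma, the entries with $j\ne l$ therefore tend to 0 as $\omega\to\infty$. The diagonal blocks are fixed and positive definite. So the functions are independent for some $\kappa$, and their Wronskian is nonzero at some point $t_1$. As a function of $\kappa$, the Wronskian at $t_1$ is an exponential times a polynomial, and so has finitely many zeros. ∎

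**Lemma 2.** *Let $t\mapsto(A_j(t),v_j(t))\in\mathrm{Aff}\times V$, $j=1,\dots,N$, be real-analytic near $0\in\mathbb R$, with $\sum_jA_j(t)v_j(t)=0$. Suppose that $A_j(t)^{-1}A_l(t)$ is non-constant for all $j\ne l$. Then every $v_j(0)$ is a generalized spline. In the measure case, if all $A_j(t)$ are translations, then every $v_j(0)$ is zero.*

*Proof.* Write $A_j(t)A_j(0)^{-1}=(a_j(t),s_j(t))$. Then $a_j(0)=0$, $s_j(0)=1$, and the pairs of functions $(a_j,s_j)$ are distinct. Using a basis of the span of the $A_j(0)v_j(t)$ as $t$ varies, write $(A_j(0)v_j(t))^*=\sum_kc_{jk}(t)f_{jk}$. For each $j$ the $c_{jk}$ are analytic and linearly independent. The hypothesis becomes
$$\sum_{j,k}c_{jk}(t)\,e^{iua_j(t)}f_{jk}(s_j(t)u)=0.\tag{7}$$
If all $s_j\equiv1$, Lemma 1 with $\kappa=iu$ shows that the continuous functions $f_{jk}$ vanish. This proves the last assertion. For the first, we show that each $f_{jk}$ is an elementary sum.

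*Step 1: differential relations.* In the measure case let $E$ be the space of germs of distributions at $+\infty$. In the formal case let $E=\mathbb C((u))$. Both are $\mathcal W$-modules. Let $\mathcal N\subset E$ be the submodule generated by the $f_{jk}$. Define operators $L_{njk}$ with polynomial coefficients by the formal expansion
$$\sum_{n\ge0}\frac{t^n}{n!}L_{njk}=c_{jk}(t)\,e^{iua_j(t)}\exp\{\log s_j(t)\;u\partial\}.$$
Differentiating (7) at $t=0$, in the sense of distributions or coefficientwise, gives
$$\sum_{j,k}L_{njk}f_{jk}=0\qquad\text{for all }n.\tag{8}$$

*Step 2: formal solutions.* Let $\Lambda:\mathcal N\to e^qu^\lambda\mathcal A$ be $\mathcal W$-linear. We claim that all $\Lambda f_{jk}$ are elementary sums, and that $\Lambda=0$ unless $q=izu$ with $z$ real.

Write $\Lambda f_{jk}=e^qu^\lambda h_{jk}$. Apply $\Lambda$ to (8), multiply by $t^n/n!$ and sum over $n$. The operator $\exp\{\log s\;u\partial\}$ acts as the substitution $u\mapsto su$. We thus get, in $\mathcal A[[t]]$,
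$$\sum_je^{Q_j}\beta_j=0,\qquad Q_j=iua_j+q(s_ju)-q(u),\qquad \beta_j=s_j^\lambda\sum_kc_{jk}\,h_{jk}(s_ju).$$
The exponentials are well defined because $Q_j$ vanishes at $t=0$.

The $\beta_j$ and $Q_j$ lie in the subring $\mathcal B\subset\mathcal A[[t]]$ defined like $\mathcal A$, but with polynomials $P_\kappa$ having coefficients in $\mathbb C[[t]]$. On $\mathcal B$, let $\deg$ be the largest exponent of $u$ that occurs. It is additive on products, and $\partial$ lowers it by at least 1.

Distinct exponentials $e^{Q_j}$ are linearly independent over $\mathcal B$. To see this, take a shortest nontrivial relation $\sum e^{Q_j}\gamma_j=0$ with distinct $Q_j$. It has at least two nonzero terms, say those with indices 1 and 2. Differentiate in $u$ and eliminate $e^{Q_1}$. By minimality,
$$(Q_2'-Q_1')\gamma_1\gamma_2=\gamma_1'\gamma_2-\gamma_1\gamma_2'.$$
Since $Q_2-Q_1$ is a nonzero polynomial in $u^{1/p}$ without constant term, the left side has degree greater than $\deg\gamma_1+\deg\gamma_2-1$. The right side has degree at most this number, which is a contradiction.

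Hence $\sum_{j\in\Gamma}\beta_j=0$ for each class $\Gamma$ of indices with the same $Q_j$. Write $u^\lambda h_{jk}=\sum_\kappa u^\kappa P_{jk\kappa}(\log u)$. Comparing coefficients of $u^\kappa$ gives
$$\sum_{j\in\Gamma}\sum_kc_{jk}(t)\,s_j(t)^\kappa\,P_{jk\kappa}(\log u+\log s_j(t))=0.$$
If some $P_{jk\kappa}$ with $j\in\Gamma$ is nonzero, the highest power of $\log u$ yields a linear dependence among the functions $c_{jk}s_j^\kappa$, $j\in\Gamma$. This cannot happen when $\Gamma$ is a singleton.

Suppose now that $j\neq l$ both lie in $\Gamma$. Then
$$q(s_ju)-q(s_lu)=iu(a_l-a_j).$$
We must have $s_j\not\equiv s_l$, since otherwise $a_j\equiv a_l$ as well. It follows that $q=izu$, where $z=(a_l-a_j)/(s_j-s_l)$ is real. Moreover $\log s_j-\log s_l$ vanishes at 0 but not identically, so it is non-constant. By Lemma 1, the dependence above can occur for only finitely many $\kappa$. This proves the claim.

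*Step 3: from formal to actual solutions.* Suppose that $\mathcal N$ has a direct summand isomorphic to $\mathcal W$. The projection onto it, followed by $L\mapsto Le^{u^2}$, is a nonzero map $\Lambda$ with $q=u^2$. This contradicts Step 2. By (F1), $\mathcal N$ has finite dimension over $\mathbb C(u)$.

If $\mathcal N=0$, all $f_{jk}$ vanish in $E$. Otherwise choose a basis of $\mathcal N$ among the derivatives of the $f_{jk}$, and arrange it in a column $\mathbf e$. Then $\partial\mathbf e=B\mathbf e$ for a rational matrix $B$. Each column $y$ of the formal fundamental matrix in (F2) defines a $\mathcal W$-linear map $\Lambda_y$ on $\mathcal N$ by $\Lambda_y\mathbf e=y$. By Step 2 the entries of $y$ are elementary sums. The formal fundamental matrix is therefore an actual fundamental matrix.

In the measure case, $\mathbf e$ is a distributional solution on a half-line free of poles of $B$, and hence a classical solution there. In the formal case, elementary sums satisfy the growth condition in (F3), so $\mathbf e$ converges near 0. In both cases $\mathbf e=\sum_y\gamma_y\,y$ with constants $\gamma_y$, respectively for large $u$ and for small $u>0$.

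Each $f_{jk}$ is a combination of the entries of $\mathbf e$ with rational coefficients. So $f_{jk}=\sum_y\gamma_y\Lambda_yf_{jk}$ on such a range, and the right side is an elementary sum. This completes the formal case.

*Step 4: extension to all $u>0$.* In the measure case, subtract from each $f_{jk}$ the elementary sum with which it agrees for large $u$, and call the difference $w_{jk}$. The elementary sums satisfy (7) for large $u$, hence for all $u>0$ by analyticity. So the continuous functions $w_{jk}$ also satisfy (7) for $u>0$.

Let $T_j$ be the supremum of the $u>0$ at which some $w_{jk}(u)\ne0$, with $T_j=0$ if there is none. Suppose some $T_j$ is positive. Choose $t_1$ at which the distinct functions among the $T_j/s_j(t)$ take distinct values. Let $\omega$ be the one that is largest at $t_1$, and put $\Gamma=\{j:T_j/s_j\equiv\omega\}$. For $j\in\Gamma$, the $T_j$ all equal $T=\omega(0)$ and the $s_j$ coincide, so the $a_j$ are distinct.

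Substitute $u=\xi\omega(t)$ in (7), with $t$ near $t_1$ and $\xi$ near 1. The terms outside $\Gamma$ vanish, which leaves
$$\sum_{j\in\Gamma}\sum_kc_{jk}(t)\,e^{i\xi\omega(t)a_j(t)}\,w_{jk}(\xi T)=0.$$
The functions $\omega a_j$, $j\in\Gamma$, are distinct and vanish at 0, so their differences are non-constant. By Lemma 1 and continuity, the $w_{jk}$ with $j\in\Gamma$ vanish near $T$. This contradicts the definition of $T$. Hence all $w_{jk}$ are zero. ∎

The next lemma removes the analyticity requirement on the curves.

**Lemma 3.** *Given $V$ and $N$, there is a countable set $\mathcal R\subset\mathrm{Aff}$, finite in the formal case, with the following property. Whenever $\sum_{j=1}^NA_jv_j=0$ with $v_j\in V$, the indices can be split into blocks such that:*

*a) $A_j^{-1}A_l\in\mathcal R$ for $j,l$ in the same block;*

*b) the sum of the $A_jv_j$ over each block is a generalized spline.*

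*In the measure case, if all $A_j$ are translations, the blocks can be chosen with zero sums.*

*Proof.* Let $\Sigma\subset(\mathrm{Aff}\times V)^N$ be the set of all such relations. In the formal case, $\Sigma$ is defined by polynomial equations, finitely many of which suffice, together with $\sigma_j>0$. So it is semialgebraic.

In the measure case, the transform $C_v(w)=\int(w-y)^{-1}dv(y)$ is holomorphic for $\Im w>0$ and determines $v$. Also $C_{Av}(w)=\sigma^{-1}C_v((w-m)/\sigma)$. Hence $\Sigma$ is the zero set of the real-analytic function
$$\int_0^1\Big|\sum_jC_{A_jv_j}(\xi+i)\Big|^2d\xi.$$

By (F4), $\Sigma$ is a countable union of connected analytic manifolds, and a finite union in the formal case. On one such manifold, place $j$ and $l$ in the same block if $A_j^{-1}A_l$ is constant, and put these constants in $\mathcal R$.

Fix a point of the manifold. For $j,l$ in different blocks, the level set of $A_j^{-1}A_l$ through that point is nowhere dense. A suitable segment in a chart therefore gives an analytic arc through the point along which none of these functions is constant. Choose a representative $j$ in each block and write the block sum as $A_j\tilde v_j$, where $\tilde v_j=\sum_l(A_j^{-1}A_l)v_l$. The $\tilde v_j$ vary analytically in a fixed finite-dimensional space, so Lemma 2 gives b).

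For the last assertion, apply the same argument to the subset of $\Sigma$ where all scales equal 1, and enlarge $\mathcal R$ accordingly. ∎

**Lemma 4.** *Given $V$ and $J$, there is a nonempty countable set $Z\subset\mathbb R$, finite in the formal case, such that the following holds whenever $A_1Z,\dots,A_JZ$ are pairwise disjoint and $v_j,v_l'\in V$.*

*i) If $\sum_{j\le J}A_jv_j=0$, then all $v_j$ are zero.*

*ii) If $\sum_{j\le J}A_jv_j=\sum_{l\le J'}A_l'v_l'$ with $J'\le J$, and no $v_j$ is a generalized spline, then $J'=J$ and $A_jv_j=A'_{\tau(j)}v'_{\tau(j)}$ for some permutation $\tau$.*

*Proof.* Let $\mathcal R$ contain the identity and the sets given by Lemma 3 for all $N\le2J$. Let $Z$ consist of the points $A0$, $A\in\mathcal R$, and of the knots of all generalized splines in the spaces $V+AV$, $A\in\mathcal R$. Each of these spaces has finite dimension, so it contributes finitely many knots.

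Two distinct unprimed indices cannot share a block. Indeed $A_l=A_jA$ with $A\in\mathcal R$ would give $A_l0\in A_lZ\cap A_jZ$.

In i), the blocks are therefore singletons. Each $A_jv_j$ is a generalized spline with knots in $A_jZ$. These sets are disjoint and the sum is zero, so every term is zero.

In ii), an unprimed index cannot form a block on its own. Hence $J'=J$ and the blocks are pairs $\{j,\tau(j)\}$. Each block sum is a generalized spline of the form $A_j(v_j-Av'_{\tau(j)})$ with $A\in\mathcal R$, so its knots lie in $A_jZ$. As in i), all block sums vanish. ∎

### 5.2 Proofs of the identifiability results

*Proof of Theorem 1.* Let $V$ be spanned by the $F_j$ and the $F_l'$, and take $v_j=\pi_j(x)F_j$ and $v'_l=\pi'_l(x)F'_l$.

In case ii), the set $Z$ of Lemma 4 is countable. By (Q), the sets $A_j(x)Z$ are disjoint for almost every $x$, and Lemma 4 ii) applies.

In cases i) and iii), apply Lemma 3 to the difference of the two representations. All block sums vanish. In case iii) this is because they are generalized splines with rapidly decreasing transforms. By (P), for almost every $x$ no two unprimed indices share a block. Each unprimed term is nonzero, so its block contains a primed index. Hence $J'=J$ and the blocks are pairs.

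In all cases $\pi_j(x)A_j(x)F_j=\pi'_{\tau(j)}(x)A'_{\tau(j)}(x)F'_{\tau(j)}$. Comparing total masses finishes the proof. ∎

*Proof of Proposition 1.* If two mixtures as in i) exist, then for almost every $x$ all blocks in Lemma 3 are singletons. So $F$ is a generalized spline.

For the converse we adapt the switching construction of discrete tomography (Lorentz, 1949). Write $F^*(u)=\sum_{\nu=1}^re^{iz_\nu u}p_\nu(u)$ for $u>0$, where each $p_\nu$ is a finite combination of terms $u^\kappa(\log u)^k$. The dilates of each $p_\nu$ lie in a real vector space of finite dimension, at most $k_0$ say. For $e\in\{0,\dots,N-1\}^r$ and $x\in[0,1]$, put
$$A_e(x)y=y+\sum_\nu e_\nu x^\nu(y-z_\nu),\qquad\sigma_e(x)=1+\sum_\nu e_\nu x^\nu.$$
These components satisfy (P). Indeed, for $e\neq e'$ the map $A_e(x)^{-1}A_{e'}(x)$ is rational in $x$ and equals the identity at $x=0$, but not for all $x$.

The point $A_e(x)z_\nu$ does not depend on $e_\nu$. So, for real $c_e$, we have $\sum_ec_eA_e(x)F=0$ as soon as
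$$\sum_{e_\nu=0}^{N-1}c_e\,p_\nu(\sigma_e(x)u)\equiv0\tag{9}$$
for every $\nu$ and every value of the other coordinates of $e$. This amounts to at most $rk_0N^{r-1}$ real linear equations in $N^r$ unknowns, with coefficients continuous in $x$.

Take $N>rk_0$. On an interval where the rank of the system is constant, there is a continuous nonzero solution. On a smaller interval each $c_e(x)$ has a constant sign, possibly zero. The total mass gives $\sum_ec_e=0$. The positive and negative parts of $(c_e)$, once normalized, are the required proportions.

For ii), take $N=2$ and $c_e=(-1)^{\sum e_\nu}\sigma_e(x)^k$. This solves (9) because $p_\nu(u)=a_\nu u^{-k}$. If $A_e(x)z=A_{e'}(x)z'$ on a set of positive measure, then $z=z'$ and $(e_\nu-e'_\nu)(z-z_\nu)=0$ for all $\nu$. This is impossible for distinct $e,e'$ of the same parity, since they differ in at least two coordinates. So each mixture satisfies (Q). ∎

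### 5.3 Proofs of the estimation results

For $F'\in\mathcal F$ we have $\int|y|^kdF'\le M^{k+1}k!$, and the Hölder norm is submultiplicative up to a constant. Write $\mu'_k=\Psi_k(\theta'(\cdot),F')$. It follows that, for $k\geq1$ and uniformly over all parameters,
$$\|\mu_k'\|_\alpha+\|\Psi_k(\cdot,F')\|_{C^2(\Theta_J)}+\sup_xE[Y^{2k}\mid X=x]^{1/2}\le C^kk!.\tag{10}$$
In particular $S$ and $S_n$ are finite and continuous. If $S(\theta',F')=0$, then $\mu_k'=\mu_k$ for all $k$. Because of the exponential moments, the two mixtures then have the same conditional laws.

**Lemma 5.** *Under A1, $E\max_{J'\le M}\sup_{\mathcal P_{J'}}|S_n-S|\le Cb_n$, where $C$ depends only on $\alpha,d,M$.*

*Proof.* The uniform entropy of $L(\alpha,1)$ at scale $s$ is at most $Cs^{-d/\alpha}$ (van der Vaart and Wellner, 1996, Theorem 2.7.1). Let $\xi$ be a square integrable function of $(X,Y)$, and let $P_n$ be the empirical measure. Symmetrization and chaining conditionally on the data give
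$$E\sup_{T\in L(\alpha,1)}|(P_n-P)(T\xi)|\le C\|\xi\|_2\inf_{0<\epsilon<1}\Big\{\epsilon+n^{-1/2}\int_\epsilon^1s^{-d/(2\alpha)}ds\Big\}\le C\|\xi\|_2\,b_n.$$
Apply this with $\xi=Y^k$. Apply it also with $\xi=1$ to the functions $T\mu_k'$, which lie in $L(\alpha,C^kk!)$. The result follows from (10), since $\sum C^k/k!<\infty$. ∎

*Proof of Proposition 2.* Let $\Delta$ be the space of $J$-tuples $\delta=(\delta_j)$ of real sequences that vanish at orders 0, 1 and 2. Let $|\delta|_D$ be the largest absolute value of an entry of order at most $D$. Let $G_D(x)$ be the Jacobian of $\boldsymbol\Psi_D(\cdot,F)$ at $\theta(x)$. Let $B_D(x)\delta$ be the vector of moments of orders $1,\dots,D$ of $\sum_j\pi_j(x)A_j(x)\delta_j$.

Consider a tangent vector $\xi=(\dot\pi_j,\dot m_j,\dot\sigma_j)_j$ with $\sum\dot\pi_j=0$. Differentiating (2) shows that $G_D(x)\xi+B_D(x)\delta$ lists the moments of orders $1,\dots,D$ of $\sum_jA_j(x)v_j$, where
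$$v_j^*=\dot\pi_jF_j^*+\frac{\pi_j(x)}{\sigma_j(x)}\big(i\dot m_j\,uF_j^*+\dot\sigma_j\,u\,\partial F_j^*\big)+\pi_j(x)\delta_j^*.\tag{11}$$
The moment of order 0 of this sum is zero. Since $F_j^*=1-u^2/2+\cdots$, the equation $v_j=0$ forces in turn $\dot\pi_j=0$, $\dot m_j=0$, $\dot\sigma_j=0$ and $\delta_j=0$.

*Part i).* Apply the formal case of Lemma 4 to the space $V$ spanned by the sequences with transforms $F_j^*$, $iuF_j^*$ and $u\,\partial F_j^*$. The set $Z$ is finite. So the set $\Omega$ of those $x\in(0,1)^d$ for which the $A_j(x)Z$ are disjoint is open, and it has full measure by (Q). On $\Omega$, Lemma 4 ii) and the standardization of the errors give (R1). Lemma 4 i), applied to (11) with $\delta=0$, gives (R2).

*Part ii), localization.* Fix a closed cube $U\subset\Omega$. By compactness there is $D_0$ such that $G_{D_0}(x)$ is injective for all $x\in U$.

Suppose $S(\theta',F')=0$. By Theorem 1 ii) and continuity, at every $x\in U$ a permutation matches the components of $(\theta'(x),F')$ with those of $(\theta(x),F)$. The $A_j(x)$ are distinct on $U$, so this permutation is unique, and hence constant on $U$.

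Now let $(\theta',F')$ be arbitrary. Write $\eta=\theta'-\theta$, and let $\delta\in\Delta$ collect the moments of the $F_j'-F_j$. By compactness of $\mathcal P_J$, after relabelling,
$$\sup_U|\eta|\to0\quad\text{and}\quad|\delta|_D\to0\ \text{ for each }D,\qquad\text{as }S=S(\theta',F')\to0.\tag{12}$$
Since $d_q$ is bounded, it suffices to prove the inequality as $S\to0$. The map $\boldsymbol\Psi_D$ is polynomial in $t$ and affine in the error moments. Hence
$$\boldsymbol\mu_D'-\boldsymbol\mu_D=G_D\eta+B_D\delta+R_D,\qquad|R_D|\le C_D\big(|\eta|^2+|\eta||\delta|_D\big).\tag{13}$$

*Part ii), the linearized problem.* Let $\chi\ge0$ be smooth and positive exactly on the interior of $U$. For $D\ge D_0$, let $\Pi_D(x)$ be the orthogonal projection onto the complement of the range of $G_D(x)$. It is a smooth function of $\theta(x)$, so it is $\alpha$-Hölder on $U$. Define on $\Delta$
$$N_D(\delta)^2=\int\chi\,|\Pi_DB_D\delta|^2\,\ell,\qquad\mathcal K_D=\{\delta:N_D(\delta)=0\}.$$
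We have $\delta\in\mathcal K_D$ exactly when, for each $x\in U$, some $\xi(x)$ solves $G_D(x)\xi(x)+B_D(x)\delta=0$. This solution is unique, and the spaces $\mathcal K_D$ decrease with $D$.

If $\delta$ lies in all the $\mathcal K_D$, the same $\xi(x)$ works for every $D$. Then $\sum_jA_j(x)v_j=0$ for all $x\in U$, with $v_j$ as in (11). Apply Lemma 4 i) to $V+\mathrm{span}(\delta_1,\dots,\delta_J)$. By (Q), all $v_j$ vanish at some $x\in U$, so $\delta=0$. Thus $\bigcap_D\mathcal K_D=\{0\}$.

The space $\Delta$ is the algebraic dual of the space of linear forms involving finitely many coordinates. Among these forms, those that vanish on some $\mathcal K_D$ make up a subspace. Its annihilator is $\bigcap_D\mathcal K_D=\{0\}$, so this subspace contains every form. Hence, for each $q$, there is $D(q)\geq q$ such that all coordinates of order at most $q$ vanish on $\mathcal K_{D(q)}$. As $N_{D(q)}$ involves only finitely many coordinates,
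$$|\delta|_q\le C\,N_{D(q)}(\delta)\qquad\text{on }\Delta.$$

*Part ii), conclusion.* The functions $\chi\Pi_DB_D\delta$ form a finite-dimensional space of Hölder functions, on which $N_D$ is a norm. So, when $N_D(\delta)\neq0$, the coordinates of $T=\chi\Pi_DB_D\delta/N_D(\delta)$ have Hölder norm at most $C_D$.

Multiply (13) by $T^\top\ell$ and integrate. The left side is at most $C_DS$. On the right, the term in $G_D$ vanishes and the term in $B_D$ equals $N_D(\delta)$. Writing $\|\eta\|$ for the $\mathbb L_2(U)$ norm, we obtain
$$|\delta|_q\le C\big(S+\|\eta\|^2+\|\eta\|\,|\delta|_{D(q)}\big).\tag{14}$$
Taking $\mu_k'-\mu_k$ as a test function gives $\int(\mu_k'-\mu_k)^2\ell\le C_kS$. Use this in (13) with $D=D_0$, together with (12) and the injectivity of $G_{D_0}$. For small $S$ we get
$$\|\eta\|\le C\big(S^{1/2}+|\delta|_{D_0}\big).\tag{15}$$
By (12) and (14), $|\delta|_{D_0}\le CS+o(\|\eta\|)$. So (15) gives $\|\eta\|=O(S^{1/2})$. Then (14) gives $|\delta|_q=O(S^{1/2})$ for every $q$. Inserting both bounds into (14) gives $|\delta|_q=O(S)$. ∎

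*Proof of Theorem 2.* For $J'<J$, Theorem 1 ii) and compactness give $\min_{\mathcal P_{J'}}S>0$, whereas $S(\theta,F)=0$. By Lemma 5, $P(\hat J=J)\to1$. On this event, the value of $S$ at the minimizer of $S_n$ is at most $2\sup|S_n-S|=O_P(b_n)$. Proposition 2 gives $d_q(\hat F,F)=O_P(b_n)$.

Choose $q_0$ so that unequal laws among the $F_j$ differ in some moment of order at most $q_0$. Relabel $\hat F$ by a permutation that attains $d_{q_0}$. Whenever $q\geq q_0$ and $d_q(\hat F,F)$ is below a fixed small constant, this labelling also attains $d_q$. Indeed, it can then differ from an optimal one only by exchanges of equal laws.

Let $\Theta_0$ be the finite set obtained from $\theta_0$ by such exchanges. There are $D_1$ and $c>0$ with
$$\sum_{k\le D_1}\frac{|\Psi_k(t,F)-\mu_k(x_0)|}{k!^2}\ge c\,\mathrm{dist}(t,\Theta_0),\qquad t\in\Theta_J.\tag{16}$$
Near $\Theta_0$ this follows from (R2). Away from $\Theta_0$ it follows from (R1) and compactness.

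By (10), we can fix $D\ge D_1$ so large that the part $k>D$ of the criterion in (5) is Lipschitz in $t$ with constant $c/2$, whatever the data. Put $\zeta_n=h^\alpha+(nh^d)^{-1/2}$, and note that $b_n=o(\zeta_n)$. The function $\ell\,(\mu_k-\mu_k(x_0))$ is $\alpha$-Hölder and vanishes at $x_0$. By A3, the usual bias and variance bounds give $\hat\mu_k-\mu_k(x_0)=O_P(\zeta_n)$. Hence the part $k\le D$ of the criterion equals
$$\sum_{k\le D}\frac{|\Psi_k(t,F)-\mu_k(x_0)|}{k!^2}+O_P(\zeta_n),$$
uniformly in $t$.

Let $t_0\in\Theta_0$ be nearest to $\tilde\theta_n$. Comparing the criterion at $\tilde\theta_n$ and at $t_0$ gives
$$c\,|\tilde\theta_n-t_0|\le O_P(\zeta_n)+\tfrac c2|\tilde\theta_n-t_0|.$$
A final exchange of components with equal laws turns $t_0$ into $\theta_0$. ∎

*Proof of Theorem 3.* Write $g=g_{x_0}$ and $G_D=G_D(x_0)$. Let $V_D$ be the covariance matrix of $\mathbf y_D$ under $g$. It is positive definite because $g$ has a density.

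*Polynomial approximation of the score.* Let $s$ be the score at $\theta_0$ of the model with known errors. The density of $g$ dominates each weighted component, so A4 gives $s\in\mathbb L_2(g)$. Integration by parts gives $\int s\,dg=0$ and $\int\mathbf y_Ds^\top dg=G_D$. The projection of $s$ on the polynomials of degree at most $D$ is therefore
$$s_D=G_D^\top V_D^{-1}(\mathbf y_D-\boldsymbol\mu_D(x_0)).$$
Polynomials are dense in $\mathbb L_2(g)$, since $g$ has an exponential moment. Hence $s_D\to s$, and $\mathcal I_D=G_D^\top V_D^{-1}G_D$ increases to $\mathcal I$. By (R2), $\mathcal I$ is invertible.

*The selected degree.* The conditions on $h$ give $h^\alpha/\rho_n\to0$ and, eventually, $\rho_n\geq r_n$. So $\epsilon_n\to0$, and $\lambda_n^C\epsilon_n\to0$ for every $C$. Also $n_1h^d\to\infty$ and $b_{n_1}\le\lambda_n^{1/2}b_n$. We write $\xi_n\lesssim\zeta_n$ if $P(|\xi_n|\le\lambda_n^C\zeta_n)\to1$ for some $C$. By Theorem 2, $\tilde\theta_n-\theta_0\lesssim\rho_n$.

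By Lemma 5, with probability tending to one the set $\{S_{n_1}\le\lambda_nb_{n_1}\}$ contains the true parameter and is contained in $\{S\le2\lambda_nb_{n_1}\}$. By Proposition 2 and the convergence $\hat V_D\to V_D$, every fixed $D$ meets both requirements of Step 3 with probability tending to one. So $\hat D\to\infty$ in probability. Since the true parameter lies in that set, the second requirement gives $d_{2\hat D}(\hat F,F)\lesssim b_n$.

From now on $D=\hat D$. Since $D\le(\log\lambda_n)^{1/2}$, the bounds (10) for $k\le4D$ are all $\lesssim1$. Hence $\hat G_D-G_D\lesssim\rho_n$ and $\hat V_D-V_D\lesssim\rho_n$. We have $\hat V_D^{-1}\lesssim1$ by construction, and so $V_D^{-1}\lesssim1$. As $\mathcal I_D\to\mathcal I$, it follows that
$$\hat H\lesssim1,\qquad\hat H-\mathcal I_D^{-1}G_D^\top V_D^{-1}\lesssim\rho_n.$$
The polynomial $\psi_n(y)=\hat H(\mathbf y_D-\boldsymbol\mu_D(x_0))$ therefore converges to $\mathcal I^{-1}s$ in $\mathbb L_2(g)$, in probability.

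*Linearization.* Since $\hat H\hat G_D$ is the identity, (6) gives
$$\begin{aligned}\hat\theta_n-\theta_0={}&\hat H\{\hat{\boldsymbol\mu}_D-\boldsymbol\mu_D(x_0)\}+\hat H\{\boldsymbol\Psi_D(\theta_0,F)-\boldsymbol\Psi_D(\theta_0,\hat F)\}\\&+\hat H\{\boldsymbol\Psi_D(\theta_0,\hat F)-\boldsymbol\Psi_D(\tilde\theta_n,\hat F)-\hat G_D(\theta_0-\tilde\theta_n)\}.\end{aligned}$$
The second term is $\lesssim b_n$ and the third is $\lesssim\rho_n^2$, so both are $o_P(\rho_n)$. The first term equals
$$\frac{\sum_{i>n_1}U_i}{\sum_{i>n_1}K_h(X_i-x_0)},\qquad U_i=K_h(X_i-x_0)\psi_n(Y_i).$$
Given the first $n_1$ observations, the $U_i$ are i.i.d. By (10) and A3, their conditional moments satisfy
$$EU_i\lesssim h^\alpha,\qquad E|U_i|^4\lesssim h^{-3d},$$
$$h^dE[U_iU_i^\top]-\ell(x_0)\int K^2\int\psi_n\psi_n^\top dg\lesssim h^{\alpha\wedge1}.$$
The mean is thus $o_P(\rho_n)$, and the Lyapunov ratio is $\lesssim\rho_n^2$. Since $n_1=o(n)$, the conditional central limit theorem gives
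$$\sqrt{nh^d}\;\frac1n\sum_{i>n_1}U_i\to N\Big(0,\ \ell(x_0)\int K^2\ \mathcal I^{-1}\Big).$$
The denominator, divided by $n$, tends to $\ell(x_0)$. ∎

*Proof of Theorem 4.* We keep the notation of the proof of Proposition 2.

*The functions $\pi_j\sigma_j^k$, $j\le J$, are linearly independent on $U$ for all large $k$.* In a nontrivial relation, the two largest terms at each $x$ are within a factor $J$ of each other. So each $x\in U$ has $\log(\sigma_j/\sigma_l)(x)\in I_{jl}$ for some $j\ne l$, where the $I_{jl}$ are intervals of length $2\log(JM)/k$ that do not depend on $x$. The scale ratios have no atoms, so this is impossible for $k>k_0$, say, with $k_0\ge D_0$.

*For $D\ge D(k_0)$, the seminorm $N_D$ is equivalent to $|\cdot|_D$.* If $N_D(\delta)=0$, then $|\delta|_{k_0}=0$. The associated $\xi(x)$ then satisfies $G_{D_0}(x)\xi(x)=0$. So $\xi=0$, and $B_D\delta=0$ on $U$. If $k\le D$ were the lowest order at which $\delta$ is nonzero, we would have $k>k_0$ and $\sum_j\pi_j\sigma_j^k\delta_{jk}=0$ on $U$. This is impossible, so $|\delta|_D=0$.

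*Upper bound.* Let the true parameter be $(\bar\theta,\bar F)\in\mathcal O$, with population contrast $\bar S$. Lemma 5 and the kernel bounds are uniform over $\mathcal P_J$. It remains to make uniform the three deterministic bounds used in the proof of Theorem 2.

First, $\sup|\bar S-S|\to0$ as $\mathcal O$ shrinks. So for small $\mathcal O$, $\min_{\mathcal P_{J'}}\bar S$ is bounded away from zero when $J'<J$.

Second, $\Theta_0=\{\theta_0\}$ because the $F_j$ are distinct. For small $\mathcal O$, inequality (16) holds at $(\bar\theta,\bar F)$ with the same $D_1$ and a uniform constant. Near $\theta_0$ this is because the Jacobian stays close to one injective matrix, and elsewhere it follows by continuity. This uniform constant fixes the degree $D$ needed in the proof of Theorem 2, and we take $D\geq D(k_0)$.

Third, compute $G_D$, $\Pi_D$, $B_D$ and $N_D$ at $(\bar\theta,\bar F)$. For small $\mathcal O$, the first three have uniformly bounded Hölder norms on $U$, and $N_D$ remains uniformly equivalent to $|\cdot|_D$. Measure $\eta$ and $\delta$ from $(\bar\theta,\bar F)$. By (12), $\sup_U|\eta|$ and $|\delta|_D$ are small when $\mathcal O$ and $\bar S$ are small. The proofs of (14) and (15) now give, with uniform constants,
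$$|\delta|_D\le C(\bar S+\|\eta\|^2+\|\eta\||\delta|_D),\qquad\|\eta\|\le C(\bar S^{1/2}+|\delta|_D).$$
Thus $|\delta|_D\le C(\bar S+|\delta|_D^2)$, and so $|\delta|_D\le C\bar S$. This proves the upper bound.

*Lower bound.* Replace $m_1$ by $m_1+c'h^\alpha\chi_0((x-x_0)/h)$, where $\chi_0$ is smooth and compactly supported, with $\chi_0(0)=1$. For small $c'$ and large $n$, the new parameter lies in $\mathcal O$. By A4, the squared Hellinger distance between the two laws of $(X,Y)$ is at most $Cc'^2h^{2\alpha+d}=Cc'^2/n$. The quantity $\sum_jm_j(x_0)$, which does not depend on the labels, changes by $c'r_n$. Le Cam's two-point bound (Tsybakov, 2009, Theorem 2.2) completes the proof. ∎
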